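\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{conjecture}[subsection]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\kb}{\overline{k}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Db}{\overline{D}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\disc}{disc}

\title{Virtually ample, non-ample algebraic extensions of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

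\begin{abstract}
We show that every global function field, and every finitely generated transcendental extension of $\Q$, has a separable algebraic extension $L$ that satisfies the Mordell conjecture, while all proper separable algebraic extensions of $L$ are pseudo-algebraically closed. Such a field is virtually ample but not ample. More generally, the degrees of the non-ample finite separable extensions of $L$ can form any prescribed set that is closed under taking divisors. We prove the same for number fields, assuming Vojta's height inequality for products of two curves.
\end{abstract}

\maketitle

\section{Introduction}

Ample fields entered Galois theory through Pop's theorem that finite split embedding problems over them have regular solutions \cite{pop}. They are now a basic class of fields in arithmetic geometry and model theory as well; \cite{BF} is a survey.

\begin{definition}
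A field $K$ is \textup{\textsf{ample}} if every smooth $K$-curve that has a $K$-point has infinitely many, and \textup{\textsf{virtually ample}} if it has an ample extension of finite degree. It is \textup{\textsf{pseudo-algebraically closed}} \textup{(PAC)} if every geometrically integral $K$-variety has a $K$-point.
\end{definition}

PAC fields are ample, and both properties pass to algebraic extensions. Bary-Soroker and Fehm asked whether ampleness also descends along finite extensions \cite{BF}. Srinivasan showed that it does not.

\begin{theorem}[{\cite[Theorem 3.7]{sri}}]
There are fields $L\subset M$ of characteristic zero, with $[M:L]=2$, such that $M$ is PAC and every curve of genus at least two over $L$ has only finitely many $L$-points.
\end{theorem}

Johnson and Ye later found non-ample fields of characteristic zero all of whose proper algebraic extensions are PAC \cite{JY}. Their fields exclude the points of one chosen curve, and every curve that does not dominate it has infinitely many points. Both constructions adjoin generic points infinitely often, and neither bounds the transcendence degree.

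We construct examples that are \emph{algebraic} over a global field and have the strengths of both constructions. Let $K$ be a global function field or a finitely generated transcendental extension of $\Q$. We prove that there is a separable algebraic extension $L/K$ over which the Mordell conjecture holds, such that every proper separable algebraic extension of $L$ is PAC. More generally, let $\cS$ be any set of positive integers closed under taking divisors. We can arrange that the finite separable extensions of $L$ with degree in $\cS$ satisfy the Mordell conjecture and that all the others are PAC (Theorem~\ref{main}). For instance, for every $n\ge2$ there is a field whose ample finite separable extensions are exactly those of degree at least $n$. In positive characteristic, transcendence degree one is the least possible for any virtually ample field that is not ample.

For a number field $K$ we prove the same theorem \emph{conditionally}, assuming Vojta's height inequality (Conjecture~\ref{vojta}) for products of two curves. This gives examples inside $\overline\Q$. Two proofs of Vojta's inequality were announced in December 2026, as reported in \cite{recent}. Since they are unpublished, we keep the inequality as a hypothesis. Nothing else in the paper depends on it.

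From \cite{sri} we take the use of Weil restrictions and the plan of protecting finitely many curves at a time along a tower. The new difficulty is that we must adjoin closed points, not generic points, without creating points on the protected curves. Mazur and Rubin \cite{MR} find cyclic extensions of number fields over which a given curve gains no points, but their extensions need not carry a point of a prescribed variety.

Over function fields we prove a Lefschetz theorem for points on curves (Lemma~\ref{lefschetz}). Its method, degeneration to a reducible curve controlled by a N\'eron model, is that of Graber and Starr \cite{GS}. They treat abelian schemes and very general curves over uncountable fields, and obtain smooth curves in characteristic zero; we need smooth curves over countable fields, including finite ones. Over number fields we compare heights with discriminants. Granville \cite{gra} and Khawaja and Siksek \cite{KS} have used the $abc$ conjecture in a similar spirit for extensions of small degree.

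\section{Notation}

A $K$-\textsf{variety} is a separated $K$-scheme of finite type. Separable algebraic extensions of $K$ are taken inside a fixed separable closure $K^{\mathrm{sep}}$. If $Y$ is a geometrically integral $K$-variety and $E\supset K$, then $E(Y)$ is the function field of $Y_E$. For a curve $C$ over $E$, we identify $C(E(Y))$ with the set of rational maps $Y_E\dashrightarrow C$, and $C(E)$ with the constant ones. We write $\Res_{E/K}$ for Weil restriction.

A curve $C$ over $K$ is \textsf{eligible} if it is smooth, projective and geometrically integral of genus at least two and, in characteristic $p>0$, the curve $C_{\overline K}$ cannot be defined over $\overline\F_p$. The field $K$ is \textsf{Mordellic} if $C(K)$ is finite for every eligible $C$. Finitely generated fields of characteristic zero are Mordellic by Faltings's theorem (see \cite{lang}), and global function fields by Samuel's \cite{sam}. A field that is not algebraic over a finite field carries an eligible curve with a rational point, so it cannot be both Mordellic and ample.

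Heights are absolute and logarithmic. Let $X$ be a projective variety over a number field $N$, with a divisor $\Delta$, and fix an integral model. For an algebraic point $x\notin\Delta$ with field of definition $N(x)$, put
\[
d(x)=\frac{\log|\disc N(x)|}{[N(x):\Q]},\qquad
\cond_\Delta(x)=\frac1{[N(x):\Q]}\sum_{\mathfrak p}\log \#(\cO_{N(x)}/\mathfrak p),
\]
where $\mathfrak p$ runs over the primes at which $x$ meets $\Delta$.

\begin{conjecture}[{Vojta \cite[Conjecture 2.3]{voj}}]\label{vojta}
Let $X$ be a smooth projective variety over a number field $N$, let $\Delta$ be a normal crossings divisor and $A$ an ample divisor on $X$, and let $n\ge1$ and $\epsilon>0$. There is a proper closed subset $Z\subset X$ such that
\[
h_{K_X+\Delta}(x)\le d(x)+\cond_\Delta(x)+\epsilon h_A(x)+O(1)
\]
for all algebraic points $x\notin Z$ with $[N(x):N]\le n$.
\end{conjecture}

\section{Proof}

The first lemma extends \cite[Lemmas 3.3 and 3.4]{sri} to all degrees and all characteristics.

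\begin{lemma}\label{weil}
Let $E$ and $E'$ be finite separable extensions of $K$ such that $E$ has no $K$-embedding into $E'$. Let $X$ be a geometrically integral affine $E$-variety, let $Y=\Res_{E/K}X$, and let $C$ be an eligible curve over $E'$. Then $C(E'(Y))=C(E')$.
\end{lemma}

\begin{proof}
Over $K^{\mathrm{sep}}$ we have $Y=\prod_\tau X^\tau$, where $\tau$ runs over the $K$-embeddings of $E$. Suppose that $\psi\in C(E'(Y))$ is nonconstant, and embed $C$ in its Jacobian over $K^{\mathrm{sep}}$. A rational map from a product to an abelian variety is a sum of maps from the factors \cite[Chapter II, \S1]{langab}. If two summands of $\psi$ were nonconstant, then $C$ would be stable under infinitely many translations, which is impossible in genus at least two. So $\psi$ depends on exactly one factor $X^\tau$. The group $\Gal(K^{\mathrm{sep}}/E')$ fixes $\psi$, hence fixes $\tau$. Thus $\tau(E)\subset E'$, a contradiction.
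\end{proof}

The following property allows us to replace the generic point of $Y$ by a closed point.

\begin{definition}\label{selective}
A field $K$ is \textup{\textsf{selective}} if the following holds. Let $Y$ be a positive-dimensional geometrically integral $K$-variety and let $N/K$ be a finite Galois extension. For $1\le j\le r$, let $C_j$ be an eligible curve over a field $E_j$ with $K\subset E_j\subset N$, and suppose that $C_j(E_j(Y))=C_j(E_j)$. Then there is a finite separable extension $F/K$, linearly disjoint from $N$, such that $Y(F)\ne\emptyset$ and $C_j(E_jF)=C_j(E_j)$ for all $j$.
\end{definition}

To treat function fields we use two known results. In both, $B$ is a smooth projective connected curve over an algebraically closed field, and $\cC\to B$ is the minimal regular model of a smooth projective curve of genus $g\ge2$ over its function field.
\begin{itemize}
\item[(A)] (Arakelov \cite{ara}, Szpiro \cite{szp}; see also \cite{kim}.) If $\cC\to B$ is semistable and not isotrivial, then every section $\sigma$ satisfies $0<\deg\sigma^*\omega_{\cC/B}\le c$. Here $c$ depends only on $g$, the genus of $B$, the number of singular fibres, the characteristic, and the inseparable degree of the moduli map.
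\item[(B)] (Liu and Tong \cite[Theorem 1.1]{LT}.) If $W$ is a smooth $B$-scheme, then every morphism from the generic fibre of $W$ to that of $\cC$ extends to a $B$-morphism $W\to\cC$.
\end{itemize}
We also use Bertini's theorems in the form of \cite[Th\'eor\`eme 6.3]{jou}. Under a quasi-finite map from a geometrically irreducible variety of dimension at least two to projective space, the preimage of the generic hyperplane is geometrically irreducible. Under an unramified map from a smooth variety, it is smooth.

\begin{lemma}\label{lefschetz}
Let $k$ be a field that is finite or of characteristic zero, and let $K=k(B)$ for a smooth projective geometrically integral curve $B$. Let $Y$ be a geometrically integral $K$-variety of dimension $m\ge1$, let $N/K$ be a finite Galois extension, and let $C_1,\dots,C_r$ be eligible curves over $N$. Put $\Nb=\kb N$.

There is a dense open subset $U$ of an affine space over $k$ with the following property. For each $u\in U(\kb)$ there are a finite separable extension $F_u$ of $k(u)K$, linearly disjoint from $\Nb$ over $k(u)K$, and a point $P_u\in Y(F_u)$, such that evaluation at $P_u$ is a well-defined bijection
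\[
C_j(\Nb(Y))\longrightarrow C_j(\Nb F_u)
\]
for every $j$. If $k$ is finite, these sets are finite.
\end{lemma}

\begin{proof}
Taking Galois invariants shows that we are free to enlarge $N$.

\smallskip\noindent\emph{Step 1: a family of curves.}
After shrinking $Y$, we may assume that it is smooth and is open in a normal projective variety $\overline Y\subset\PP^n_K$, say of degree $\delta$. Choose general linear forms $\lambda_1^\pm,\dots,\lambda_m^\pm$ over $K$. The $m$ quadrics $\lambda_i^+\lambda_i^-$ cut out on $\overline Y$ a finite \'etale scheme $Z\subset Y$ of degree $2^m\delta$. Enlarge $N$ so that the points of $Z$ are $N$-rational, and so that over $\Nb$ each $C_j$ is either constant, or semistable and not isotrivial. The constant case occurs only in characteristic zero. Let $B'$ be the smooth projective $\kb$-curve with function field $\Nb$, and let $\cC_j\to B'$ be the minimal regular model of $C_j$.

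Choose a finite nonempty set $\Sigma$ of closed points of $B$ such that, over $B^\circ=B\setminus\Sigma$, the map $B'\to B_{\kb}$ is \'etale, every $\cC_j$ is smooth, and the closure $\cY$ of $\overline Y$ in $\PP^n_{B^\circ}$ is normal. Let $\Sigma'\subset B'$ be the preimage of $\Sigma$, and put $\cY'=\cY\times_BB'$. This is a normal $\kb$-variety of dimension $m+1$, \'etale over $\cY_{\kb}$, with function field $\Nb(Y)$.

Rescale the forms $\lambda_i^\pm$ so that their coefficients are regular along $\Sigma$. Let $e$ be a large integer, to be fixed in Step 2. Let $A$ be an effective divisor supported on $B^\circ$ that bounds the poles of these coefficients and satisfies $\deg(A-e\Sigma)\ge 2g(B)+2$. For $\nu=1,2$, let $V_\nu$ be the $k$-space of forms of degree $\nu$ with coefficients in $H^0(B,\cO(\nu A-e\Sigma))$. We regard forms of degree $\nu$ as sections of $\cO(\nu A)\boxtimes\cO(\nu)$. Each $V_\nu$ embeds $\cY$ in a projective space. Consider the affine spaces
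\[
\Lambda_i^\pm=\lambda_i^\pm+V_1,\qquad T=\prod_{i=1}^m(\lambda_i^+\lambda_i^-+V_2).
\]
Note that $\Lambda_i^+\Lambda_i^-\subset\lambda_i^+\lambda_i^-+V_2$. For $q=(q_1,\dots,q_m)\in T$, let $D_q$ be the common zero scheme of the $q_i$ on $\cY'$. Let $D\subset\cY'\times T$ be the total space of this family.

\smallskip\noindent\emph{Step 2: the family above $\Sigma'$.}
Let $\varpi$ be a uniformizer at a point of $\Sigma'$, and let $R$ be the coordinate ring of $T_{\kb}$. The universal quadric $q_i$ is congruent to $\lambda_i^+\lambda_i^-$ modulo $\varpi^eR[[\varpi]]$. The scheme $Z$ is \'etale and its points are rational over $\kb((\varpi))$. So if $e$ is large, Newton's method deforms each of them to an $R((\varpi))$-point of $D$ at which the Jacobian is a unit. The deformed points are as close as we wish to the original ones, and hence are disjoint. The size of $e$ needed for this does not depend on $A$. By B\'ezout's inequality, these $2^m\delta$ points exhaust $D$ over $R((\varpi))$.

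Thus $D$ is finite \'etale over a punctured neighbourhood of $\Sigma'\times T$ in $B'\times T$, and it splits completely over the completion along $\Sigma'\times T$. By normalizing there, we extend $D$ to a proper morphism
\[
\Db\longrightarrow B'\times T
\]
that is finite \'etale over a neighbourhood of $\Sigma'\times T$. Let $T^\circ$ be the open set of those $q$ for which $D_q$ avoids the singular locus of $\cY'$ and $\Db_q$ is a nodal curve, finite over $B'$. The family $\Db$ is flat and projective over $T^\circ$.

\smallskip\noindent\emph{Step 3: two fibres.}
Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\kb$. The singular locus of $\cY'$ has codimension at least two, so generic complete intersection curves avoid it and Bertini's theorems apply to them.

We also use a dimension count. In each $\Lambda_i^\pm$ and each factor of $T$, vanishing at one point of $\cY'$ is an affine condition of codimension one. Vanishing at two points with distinct images in $\cY$ has codimension two. The corresponding incidence varieties are therefore irreducible of known dimension, and a point whose transcendence degree equals that dimension is generic.

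The geometric generic fibre $\Db_\eta$ is smooth and irreducible. By the count, two independent generic points of $\Db_\eta$ are independent generic points of $\cY'$ over $\kb$.

Next let $\ell_i^\pm\in\Lambda_i^\pm(\Omega)$ be independent and generic over $\kb$, and put $q^0=(\ell_i^+\ell_i^-)_i$. For $\alpha\in\{+,-\}^m$, write $\ell^\alpha=(\ell_1^{\alpha_1},\dots,\ell_m^{\alpha_m})$, and let $k_\alpha$ be the separable closure of $\kb(\ell^\alpha)$ in $\Omega$. Then $\Db_{q^0}$ is the union of $2^m$ smooth irreducible curves $\Db^\alpha$, where $\Db^\alpha$ is the completion of the zero locus of $\ell^\alpha$. It is defined over $k_\alpha$ and is finite over $B'$. Call $\alpha$ and $\alpha'$ \emph{neighbours} if they differ in exactly one sign. Only neighbouring components meet, and they meet transversally. Hence $q^0\in T^\circ$. For neighbours $\alpha,\alpha'$ the count gives two more facts.
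\begin{itemize}
\item[(i)] Every $s\in\Db^\alpha\cap\Db^{\alpha'}$ is a generic point of $\cY'$ over $\kb$. Over $\kb(s)$, the $m+1$ forms defining the intersection are independent and generic among those vanishing at $s$. In particular, $s$ is a generic point of $\Db^\alpha$ over $k_\alpha$.
\item[(ii)] The intersection $\Db^\alpha\cap\Db^{\alpha'}$ contains two independent generic points of $\Db^\alpha$ over $k_\alpha$.
\end{itemize}
For (ii), note that $h^0(A-e\Sigma)\ge3$, so $V_1$ does not map $\Db^\alpha$ to a line. A generic hyperplane section therefore contains two points with distinct images in $\cY$.

\smallskip\noindent\emph{Step 4: rigidity and boundedness.}
Fix $j$, and write $C=C_j$, $\cC=\cC_j$ and $\omega=\omega_{\cC/B'}$. A $B'$-map to $\cC$ is \emph{trivial} if $\cC=C_0\times B'$ is constant and the induced map to $C_0$ is constant. Let $H\to T^\circ$ be the scheme of $B'$-morphisms $\phi\colon\Db_q\to\cC$. It is separated and locally of finite type. Since $\Db_q$ is \'etale above $\Sigma'$ and $\cC$ is regular, every such $\phi$ lands in the smooth locus of $\cC\to B'$. So the relative tangent space of $H$ at $\phi$ is $H^0(\Db_q,\phi^*\omega^{-1})$.

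On a smooth component on which $\phi$ is nontrivial, $\phi^*\omega$ has positive degree. This is clear in the constant case and follows from (A) otherwise. Therefore $H\to T^\circ$ is unramified at every $\phi$ that is nontrivial on all components. The same argument shows that every nontrivial $B'$-morphism $\Db^\alpha\to\cC$ over $\Omega$ is defined over $k_\alpha$.

Let $T^{\mathrm{sm}}\subset T^\circ$ be the dense open set where $\Db_q$ is smooth and irreducible. These curves have fixed genus and are separable of fixed degree over $B'$. So $\deg\phi^*\omega$ is bounded over $T^{\mathrm{sm}}$, by Riemann--Hurwitz in the constant case and by (A) otherwise. As $\omega$ is ample on the generic fibre, the degree of $\phi$ with respect to an ample bundle on $\cC$ is bounded too. Hence the nontrivial morphisms form a scheme $H^+$ that is unramified and \emph{of finite type} over $T^{\mathrm{sm}}$.

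In the next two steps we prove the following.
\begin{equation}\label{star}\tag{$\star$}
\text{Every nontrivial $\phi\colon\Db_\eta\to\cC$ is the restriction of some $\psi\in C(\Nb(Y))$.}
\end{equation}

\smallskip\noindent\emph{Step 5: passing to the limit.}
Take a line in $T_\Omega$ through $q^0$ and a point that is generic over $\kb$, and pass to an open subset of a finite cover. We obtain a smooth connected $\Omega$-curve $\Theta\to T^\circ$ and a point $\theta\mapsto q^0$, such that the generic point of $\Theta$ lies over that of $T_{\kb}$ and $\phi$ is defined over $\Omega(\Theta)$. The surface $\Db_\Theta$ is a family of nodal curves with smooth generic fibre, so it is normal with at worst singularities of type $A$.

We claim that every $B'$-map $\Db_\Theta\dashrightarrow\cC$ is a morphism. Near the points above $\Sigma'$, the surface is smooth over $B'_\Omega$ by Step 2, and (B) applies. At any other point, the singularity and the indeterminacy are resolved by a tree of rational curves. This tree maps into a smooth fibre of $\cC$, so it is contracted. The claim follows by normality.

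Let $\phi^\alpha$ be the restriction of the extended $\phi$ to $\Db^\alpha$. The total degree of $\phi^*\omega$ on a fibre is constant, so some $\phi^\alpha$ is nontrivial. A neighbour $\phi^{\alpha'}$ cannot then be trivial. Otherwise the nonconstant map $\Db^\alpha\to C_0$, which is defined over $k_\alpha$, would take the same value at the two independent generic points in (ii). Hence every $\phi^\alpha$ is nontrivial, and is defined over $k_\alpha$.

\smallskip\noindent\emph{Step 6: the limit comes from $Y$.}
Fix $\alpha$ and an index $i$. Let $\alpha'$ be the neighbour that differs from $\alpha$ in the $i$th sign, and let $s\in\Db^\alpha\cap\Db^{\alpha'}$. The point $c=\phi^\alpha(s)=\phi^{\alpha'}(s)$ is algebraic over both $\kb(s,\ell^\alpha)$ and $\kb(s,\ell^{\alpha'})$. By the independence in (i), it is algebraic over
\[
\kb(s,\ \ell_h^{\alpha_h}:h\ne i).
\]
All generic points of $\Db^\alpha$ are conjugate over $k_\alpha$. So for any one of them, $s$, this conclusion holds for all $i$ simultaneously. The forms $\ell_h^{\alpha_h}$ are independent over $\kb(s)$, and it follows that $c$ is algebraic over $\kb(s)=\Nb(Y)$.

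Moreover, $c$ is rational over $k_\alpha(s)$, which is a separable algebraic extension of a purely transcendental extension of $\kb(s)$. So $\kb(s,c)$ is the function field of a connected finite \'etale cover of an open subset of $\cY'$. The pullback of this cover to $\Db^\alpha$ is irreducible by Bertini's theorem, and $\phi^\alpha$ gives it a rational section. The cover therefore has degree one. That is, $\phi^\alpha$ is the restriction of some $\psi^\alpha\in C(\Nb(Y))$. By (i), neighbouring $\psi^\alpha$ agree at a generic point of $\cY'$, so they are all equal to a single $\psi$.

By the claim in Step 5, $\psi$ also induces a morphism $\Db_\Theta\to\cC$. It agrees with $\phi$ on the reduced fibre $\Db_{q^0}$. We now have two sections of $H_\Theta\to\Theta$ that meet at a point where this morphism is unramified. They coincide, which proves \eqref{star}.

\smallskip\noindent\emph{Step 7: specialization.}
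By Step 3, distinct nontrivial elements of $C(\Nb(Y))$ restrict to distinct nontrivial maps on $\Db_\eta$. With \eqref{star}, this identifies them with the geometric generic fibre of $H^+$, so they are finite in number. Since $H^+$ is of finite type and unramified, there is a dense open $U\subset T^{\mathrm{sm}}$ over which it is the disjoint union of the corresponding sections. Shrink $U$ so that this holds for all $j$, so that the generic point of every $D_u$ lies over $Y$ and in the domains of these maps, and so that $U$ is defined over $k$.

For $u\in U(\kb)$, the quadrics $u$ cut out a curve on $\cY_{k(u)}$. Its base change to $B'$ is $D_u$, which is integral and separable over $B'$. Let $F_u$ be the function field of this curve and $P_u$ its generic point. Then $F_u\otimes_{k(u)K}\Nb$ is the function field of $\Db_u$, so $C(\Nb F_u)$ is the set of $B'$-morphisms $\Db_u\to\cC$. Evaluation is bijective on nontrivial maps by the choice of $U$, and on trivial maps by definition. There are no trivial maps when $k$ is finite.
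\end{proof}

\begin{lemma}\label{functionfields}
Global function fields and finitely generated transcendental extensions of $\Q$ are selective.
\end{lemma}

\begin{proof}
Such a field is of the form $K=k(B)$ as in Lemma~\ref{lefschetz}. Given data as in Definition~\ref{selective}, apply that lemma and take invariants under $\Gal(\Nb/k(u)E_j)$. This gives bijections
\[
C_j\bigl((k(u)E_j)(Y)\bigr)\longrightarrow C_j(E_jF_u).
\]
If $k$ is infinite, choose $u\in U(k)$ and put $F=F_u$.

If $k$ is finite, choose $u$ of prime degree $l$ over $k$, with $l$ larger than $[N:K]$ and than every $\#C_j(\Nb(Y))$. Such points exist for all large $l$. Then $F=F_u$ is linearly disjoint from $N$ over $K$. The cyclic group $\Gal(k(u)E_j/E_j)$ of order $l$ acts trivially on the left-hand side, which has fewer than $l$ elements. So the left-hand side is $C_j(E_j(Y))=C_j(E_j)$.
\end{proof}

\begin{lemma}\label{numberfields}
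If Conjecture~\ref{vojta} holds for products of two curves, then number fields are selective.
\end{lemma}

\begin{proof}
Let $K$ be a number field, with data as in Definition~\ref{selective}. We first reduce to a curve. Apply Lemma~\ref{lefschetz} over $K(t)$, with constant field $K$, to the base changes of $Y$, $N$ and the $C_j$, and choose $u\in U(K)$. Then $F_u$ is the function field of a smooth projective geometrically integral $K$-curve $D$ with a rational map $D\dashrightarrow Y$. Since $C_j$ admits no nonconstant map from a rational curve, taking Galois invariants gives
\[
C_j(E_j(D))=C_j(E_j(Y)(t))=C_j(E_j(Y))=C_j(E_j).
\]
It now suffices to find infinitely many closed points $P\in D$ such that $K(P)$ is linearly disjoint from $N$ and the evaluation maps
\begin{equation}\label{eval}
C_j(N(D))\longrightarrow C_j(N(P))
\end{equation}
are surjective, where $N(P)=NK(P)$. Indeed, the sets on the left are finite, so these maps are injective for all but finitely many $P$. Taking invariants under $\Gal(N/E_j)$ then shows that $F=K(P)$ works.

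Choose a simply branched map $f\colon D\to\PP^1$ over $K$, of degree $n\ge2$, that is unramified over $0$ and $\infty$. Its monodromy group is $S_n$. Put $\Delta_D=f^{-1}\{0,\infty\}$ and
\[
\beta=\deg(K_D+\Delta_D)=2g(D)-2+2n>0.
\]
This is also the degree of the branch divisor of $f$.

Let $C$ be one of the $C_j$, regarded over $N$. By Silverman's discriminant bound \cite[Theorem 2]{sil}, applied to the tricanonical embedding, there is a constant $c>0$ such that
\begin{equation}\label{silverman}
d(Q)\le c\,h_{K_C}(Q)+O(1)
\end{equation}
for all points $Q$ of $C$ of degree at most $n$ over $N$. Fix $0<\epsilon<1/(c+1)$. Apply Conjecture~\ref{vojta} over $N$ to $X=C\times D$ and $\Delta=C\times\Delta_D$, with the ample divisor $A=K_X+\Delta$. Let $Z$ be the exceptional set.

By Hilbert's irreducibility theorem, there is a Hilbert subset of $N$ whose elements $t$ have the following properties, for all the curves $C=C_j$.
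\begin{itemize}
\item The fibre $f^{-1}(t)$ is a single point $P$ of $D_N$, and the Galois closure of $N(P)/N$ has group $S_n$.
\item On each irreducible component of $Z$ that dominates $D$, the fibre over $t$ is a single reduced point. The other components have no points over $t$.
\end{itemize}
This Hilbert set contains a Hilbert subset of $\Q$ \cite[Corollary 12.2.3]{FJ}, and hence all large members of some arithmetic progression $t_0+t_1\Z$ with $t_0,t_1\ge1$ \cite{sch}. We take $t=t_0(1+t_1)^i$ and let $i\to\infty$. Then $K(P)$ is linearly disjoint from $N$. The prime factors of $t$ lie in a fixed finite set, so $\cond_\Delta(Q,P)=O(1)$ for every $Q\in C(N(P))$.

The integral closure of $N[f]$ in $N(D)$ has a basis whose elements are integral over $\Z[f]$. The discriminant of this basis is a polynomial of degree $\beta$ in $f$. Evaluating it at $t$ gives $d(P)\le(\beta/n)\log t+O(1)$. On the other hand, $b:=h_{K_D+\Delta_D}(P)$ is asymptotic to $(\beta/n)\log t$. Thus $b\to\infty$ and
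\begin{equation}\label{disc}
d(P)\le b+o(b).
\end{equation}

Let $Q\in C(N(P))$. If $Q\in C(N)$, then it is the value of a constant map. Otherwise $N(Q)=N(P)$, because $N(P)/N$ has no intermediate fields. Put $a=h_{K_C}(Q)$, which is bounded below. Adding \eqref{silverman} to $c$ times \eqref{disc} gives
\[
d(P)\le\frac{c}{c+1}(a+b)+o(b).
\]
If $(Q,P)\notin Z$, then Conjecture~\ref{vojta} gives $(1-\epsilon)(a+b)\le d(P)+O(1)$. Since $1-\epsilon>c/(c+1)$, these inequalities are incompatible for large $t$.

So $(Q,P)$ lies on a component $Z_0$ of $Z$ that dominates $D$. By the choice of $t$, it has degree $n\deg(Z_0/D)$ over $N$. But its degree is $n$. Hence $Z_0$ is the graph of some $\psi\in C(N(D))$, and $Q=\psi(P)$. This proves that \eqref{eval} is surjective for all large $i$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a global field or a finitely generated field of characteristic zero. If $K$ is a number field, assume Conjecture~\ref{vojta} for products of two curves. Let $\cS$ be a set of positive integers that is closed under taking divisors. Then there is a separable algebraic extension $L$ of $K$, having separable extensions of every finite degree, such that for every finite separable extension $M$ of $L$,
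\begin{itemize}
\item if $[M:L]\in\cS$, then $M$ is Mordellic, and hence not ample;
\item if $[M:L]\notin\cS$, then $M$ is PAC, and hence ample.
\end{itemize}
In particular, for $\cS=\{1\}$, the field $L$ is Mordellic and all of its proper separable algebraic extensions are PAC.
\end{theorem}

\begin{proof}
Every finite separable extension of $K$ is Mordellic, and is selective by Lemmas~\ref{functionfields} and~\ref{numberfields}. As $K$ is countable, we can make two lists, indexed by $i\ge1$ and complete up to isomorphism:
\begin{itemize}
\item the pairs $(E_i,C_i)$, with $E_i/K$ finite separable and $C_i$ an eligible curve over $E_i$;
\item the pairs $(G_i,X_i)$, with $G_i/K$ finite separable and $X_i$ a positive-dimensional geometrically integral affine $G_i$-variety.
\end{itemize}
We construct a tower $K=K_1\subset K_2\subset\cdots$ of finite separable extensions, together with finite Galois extensions $N_i/K_i$, such that $K_{i+1}$ is linearly disjoint from $N_i$ over $K_i$.

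Put $N_0=K$, and suppose that $K_i$ and $N_{i-1}$ are given. Choose $N_i$ to contain $N_{i-1}$, $E_i$, $G_i$ and a separable extension of $K_i$ of degree $i$. If $[G_iK_i:K_i]\in\cS$, put $K_{i+1}=K_i$. Otherwise let
\[
Y=\Res_{G_iK_i/K_i}(X_i)_{G_iK_i},
\]
and let $J$ be the set of $j\le i$ with $[E_jK_i:K_i]\in\cS$. For $j\in J$, the field $G_iK_i$ has no $K_i$-embedding into $E_jK_i$, since $\cS$ is closed under taking divisors. By Lemma~\ref{weil}, every rational map from $Y$ to $C_j$ over $E_jK_i$ is constant. As $K_i$ is selective, it has a finite separable extension $K_{i+1}$, linearly disjoint from $N_i$, such that
\begin{equation}\label{step}
X_i(G_iK_{i+1})=Y(K_{i+1})\ne\emptyset,\qquad C_j(E_jK_{i+1})=C_j(E_jK_i)\quad(j\in J).
\end{equation}
This completes the induction.

Let $L=\bigcup_iK_i$. Since the $N_i$ increase, $L$ is linearly disjoint from $N_i$ over $K_i$ for every $i$. Thus $L$ has a separable extension of each degree $i$, and
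\[
[EK_i:K_i]=[EL:L]\qquad\text{whenever } K\subset E\subset N_i.
\]
Let $M/L$ be finite and separable. Every variety over $M$ descends to a finite separable extension $E/K$ with $EL=M$.

Suppose that $[M:L]\in\cS$, and let $C$ be an eligible curve over $M$. It comes from a pair $(E_j,C_j)$ with $E_jL=M$. For every $i\ge j$ we have $[E_jK_i:K_i]=[M:L]\in\cS$. By \eqref{step}, the curve gains no points at any stage $i\ge j$. So $C(M)=C_j(E_jK_j)$, which is finite.

Suppose that $[M:L]\notin\cS$, and let $X$ be a positive-dimensional geometrically integral $M$-variety. A nonempty affine open subset of $X$ comes from a pair $(G_i,X_i)$ with $G_iL=M$. Then $[G_iK_i:K_i]=[M:L]\notin\cS$, so $X(M)\ne\emptyset$ by \eqref{step}. Hence $M$ is PAC.
\end{proof}

\subsection*{Remarks.}
\begin{itemize}
\item The base field cannot be made smaller in characteristic $p$. An infinite algebraic extension of $\F_p$ is PAC \cite[Corollary 11.2.4]{FJ}, and a finite field is not virtually ample. In characteristic zero, the theorem gives transcendence degree one unconditionally, and transcendence degree zero under Conjecture~\ref{vojta}.
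\item In characteristic $p$ we have $[L:L^p]=p$. A power of Frobenius therefore maps any finite extension of $L$ isomorphically onto its maximal separable subextension. So the theorem describes all finite extensions $M/L$, if the degree is replaced by the separable degree.
\item Taking $\cS=\{1,\dots,n-1\}$ shows that every $n\ge2$ occurs as the least degree of an ample extension of a non-ample field. Taking $\cS$ to be the set of odd numbers gives a field whose finite separable extensions are Mordellic in odd degree and PAC in even degree.
\item If $1\in\cS$, then finitely many eligible curves over $K$ can be protected from the first stage onwards. For those curves, $C(L)=C(K)$.
\end{itemize}

\end{document}
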